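\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Composite tunnel number one handlebody-knots of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize composite tunnel number one handlebody-knots of every genus. In genus two we find an infinite family which is missing from the classification of Eudave-Mu\~noz and Ozawa.
\end{abstract}

\maketitle

\section{Introduction}

A knot with tunnel number one is prime. This was proved algebraically by Norwood (\cite{N}) and geometrically by Scharlemann (\cite{Sch}). Scharlemann--Schultens later showed that a sum of $n$ non-trivial knots has tunnel number at least $n$ (\cite{SS}). Links behave differently: by a theorem of Morimoto, the composite links with tunnel number one are the sums of a 2-bridge knot and the Hopf link (\cite{M1}, cf.\ \cite{EU}). Gordon--Reid found that Hopf tangles play the same role for decompositions with more strings (\cite{GR}). More generally, Eudave-Mu\~noz studied the essential annuli and tori created by a 2-handle addition (\cite{Eu}).

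Decomposing spheres for handlebody-knots were introduced by Ishii, Kishimoto and Ozawa (\cite{IKO}, cf.\ \cite{KO}). Eudave-Mu\~noz and Ozawa considered genus two handlebody-knots with boundary-irreducible exterior, tunnel number one and a 2-decomposing sphere, and gave a list of four families (\cite{EO}). Their list rests on the assertion that an unknotting tunnel can be made to meet some decomposing sphere at most once. Taylor--Tomova obtained sharp lower bounds for the tunnel number of composite genus two graphs, and suggested that their methods might recover and extend this list (\cite{TT}). Ozawa--Wang have studied 3-decomposing spheres, again in genus two (\cite{OW}).

Here we treat every genus, with no irreducibility hypothesis. Given any 2-decomposing sphere, we find necessary and sufficient conditions on its two sides for the tunnel number to be at most one. There are three cases, in which the tunnel meets the sphere in zero, one or two points. The third case is needed even in genus two, so the list in \cite{EO} is incomplete.

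Our method combines strongly irreducible Heegaard splittings with an Euler characteristic count, an idea due to Schultens and Scharlemann--Schultens (\cite{Sc}, \cite{SS}). The way in which 2-bridge knots arise from a boundary-compression is familiar from \cite{Ko} and \cite{M1}.

\section{Results}

A {\em handlebody-knot} is a handlebody $V$ embedded in $S^3$, and $E(V)=S^3-\Int V$ is its exterior. We write $N(\cdot)$ for a regular neighborhood, and $Z|F$ for a manifold $Z$ cut along a surface $F$. A {\em union of handlebodies} always means a disjoint union.

Let $M\subset S^3$ be a compact connected 3-manifold with connected boundary. Its {\em tunnel number} $t(M)$ is the least number of disjoint properly embedded arcs whose exterior in $M$ is a handlebody. A single arc $\gamma$ with this property is an {\em unknotting tunnel}. Two tunnels are {\em equivalent} if the corresponding Heegaard surfaces, the frontiers of $N(\partial M\cup\gamma)$, are isotopic. We put $t(V)=t(E(V))$, and call $V$ {\em trivial} if $t(V)=0$.

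An annulus $F\subset\partial Z$ is {\em primitive} in $Z$ if some properly embedded disk of $Z$ meets $F$ in exactly one spanning arc. It is primitive {\em away from} $F'$ if the disk can be chosen to miss $F'$.

\begin{definition}[\cite{IKO}]
A sphere $S\subset S^3$ is a {\em 2-decomposing sphere} for $V$ if $S\cap V$ is a pair of essential disks of $V$, and the annulus $A=S\cap E(V)$ is incompressible and not boundary-parallel in $E(V)$.
\end{definition}

Let $B_1,B_2$ be the balls bounded by $S$, and put $M=E(V)$ and $M_i=M\cap B_i$. The {\em summands} of $V$ are the handlebody-knots $V_1=V\cup B_2$ and $V_2=V\cup B_1$. The exterior of $V_i$ is $M_i$, and the genera of the summands add up to one more than the genus of $V$. The two disks of $S\cap V$ need not be parallel, so both summands may have large genus.

\begin{definition}\label{standard}
A {\em Hopf annulus} is an annulus properly embedded in $M_1$ which joins a core of $A$ to a curve in $\partial M$. Let $R_1,\dots,R_h$ be disjoint Hopf annuli, where $0\le h\le 2$, and put $c_j=R_j\cap A$ and $w_j=R_j\cap\partial M$. The curves $c_j$ divide $A$ into annuli $A_0,\dots,A_h$, numbered consecutively from either end, with $c_j$ between $A_{j-1}$ and $A_j$.

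An arc $\tau$ properly embedded in $M_2$ is {\em compatible} if it has one end on each $c_j$ and its other $2-h$ ends on $\partial M$. We put
$$W_1=M_1|(R_1\cup\dots\cup R_h),\qquad W_2=M_2-\Int N(\tau\cup c_1\cup\dots\cup c_h).$$
The union $\gamma$ of $\tau$ and one spanning arc of each $R_j$ is called a {\em standard arc}.
\end{definition}

A standard arc meets $S$ in $h$ points. Since $\partial M\cup\tau\cup\bigcup R_j$ collapses to $\partial M\cup\gamma$, the exterior of $\gamma$ in $M$ is obtained by gluing $W_1$ to $W_2$ along $A_0,\dots,A_h$.

\begin{theorem}\label{main}
Let $V$ be a handlebody-knot of any genus, and let $S$ be any 2-decomposing sphere for $V$. Then $t(V)\le1$ if and only if, after possibly interchanging $B_1$ and $B_2$, there are $h\le2$ disjoint Hopf annuli such that $W_1$ is a union of handlebodies and one of the following holds.
\begin{enumerate}
\item[(0)] $h=0$. For some compatible arc, $W_2$ is a handlebody and $A$ is primitive in $W_1$ or in $W_2$.
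\item[(1)] $h=1$. For some compatible arc, $W_2$ is a handlebody, $A_0$ is primitive in $W_2$ away from $A_1$, and $A_1$ is primitive in $W_1$ or in $W_2$.
\item[(2)] $h=2$. An annulus $A'$ with boundary $c_1\cup c_2$ cuts $M_2$ into a handlebody $H$ and the exterior $X$ of a knot of bridge number at most two, where $\partial X=A_1\cup A'$ and $c_1$ is a meridian. Moreover $A_0$ is primitive in $W_1$ away from $A_2$, and $A_2$ is primitive in $W_1$ or in $H$.
\end{enumerate}
In each case both summands have tunnel number at most one.
\end{theorem}

The conditions simplify when one summand is a knot.

\begin{corollary}\label{knot}
Suppose that $V$ has any genus and that $V_2$ is a neighborhood of a knot $K$, necessarily non-trivial. Then $t(V)=1$ if and only if one of the following holds.
\begin{enumerate}
\item[(0)] $V_1$ is trivial, and either $K$ is a $(1,1)$-knot, or $t(K)=1$ and $A$ is primitive in $M_1$.
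\item[(1)] $K$ is a 2-bridge knot, and one Hopf annulus cuts $M_1$ into a union of handlebodies.
\item[(2)] $K$ is a 2-bridge knot, and two disjoint Hopf annuli cut $M_1$ into a union of handlebodies in which $A_0$ is primitive away from $A_2$.
\end{enumerate}
\end{corollary}

In genus two, one summand is always a knot $K$. The other has a spine $\Gamma$, a theta-curve or a handcuff graph, such that $K$ is tied in an edge $e$ of $\Gamma$, which is the cut edge in the handcuff case. A {\em Hopf disk} is a disk bounded by a cycle of $\Gamma-e$ whose interior meets $\Gamma$ transversely in a single point, lying on $e$.

\begin{corollary}\label{two}
Let $V$ be a genus two handlebody-knot with boundary-irreducible exterior and a 2-decomposing sphere. Then $t(V)=1$ if and only if $\Gamma$ can be chosen so that one of the following holds.
\begin{enumerate}
\item[(0)] $K$ is a $(1,1)$-knot and the exterior of $\Gamma$ is a handlebody.
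\item[(1)] $K$ is a 2-bridge knot, and the exterior of $\Gamma\cup d$ is a handlebody for some Hopf disk $d$.
\item[(2)] $K$ is a 2-bridge knot, and $\Gamma$ is a handcuff graph whose loops bound disjoint Hopf disks $d_1,d_2$. The 2-string tangle outside the ball $N(d_1\cup e_1\cup d_2)$ is rational, where $e_1$ is the subarc of $e$ joining the interiors of $d_1$ and $d_2$.
\end{enumerate}
\end{corollary}

Case (0) contains families (1) and (2) of \cite[Theorem 2.2]{EO}. Case (1) contains their families (3) and (4), with $N(d)$ as the Hopf tangle. We now construct examples which belong only to case (2).

Let $L$ be a non-trivial 2-bridge knot and $e_1$ its upper tunnel, that is, the standard arc joining the two upper bridges. The ends $v_1,v_2$ of $e_1$ divide $L$ into arcs $e_0,e_2$. At $v_1$, detach $e_2$ and reattach it to a small meridian circle of $e_0\cup e_1$. At $v_2$, detach $e_0$ and reattach it to a small meridian circle of $e_1\cup e_2$. This gives a handcuff graph $\phi_L$ with cut edge $e=e_0\cup e_1\cup e_2$.

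\begin{theorem}\label{new}
Let $K$ and $L$ be non-trivial 2-bridge knots, and let $V$ be a neighborhood of the graph obtained by tying $K$ in the cut edge of $\phi_L$. Then $E(V)$ is boundary-irreducible, $t(V)=1$, and $V$ has a 2-decomposing sphere. However, no 2-decomposing sphere for $V$ satisfies (0) or (1) of Corollary \ref{two}, and every unknotting tunnel meets every 2-decomposing sphere at least twice. The knot $K$ is determined by $V$, so there are infinitely many such handlebody-knots.
\end{theorem}

\begin{remark}
Theorem \ref{new} contradicts Theorem 2.2 and Proposition 3.1 of \cite{EO}; we refer throughout to the arXiv version. The gap is in the handcuff case of Claim 3.10 there. A boundary-compressing disk for the middle annulus is used to isotope the tunnel into that annulus. But the disk may run over the tunnel many times, and then it produces a 2-bridge knot instead.
\end{remark}

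\begin{remark}
When $E(V)$ is boundary-irreducible, we show that every unknotting tunnel is equivalent to a standard arc, and so to an arc meeting the given sphere $S$ at most twice. This bound is sharp by Theorem \ref{new}. We do not treat handlebody-links, or spheres meeting $V$ in three or more disks.
\end{remark}

\section{Main proofs}

We work in a slightly more general setting. Let $M\subset S^3$ be a compact connected 3-manifold with connected boundary, and let $S$ be a sphere such that $A=S\cap M$ is an incompressible annulus in $M$. Then $M$ is irreducible, and Definition \ref{standard} applies. Put $\partial_iM=\partial M\cap M_i$. The aim of this section is the following normal form.

\begin{proposition}\label{normal}
Suppose that $\partial M$ is incompressible and $A$ is boundary-incompressible. After possibly interchanging $B_1$ and $B_2$, any given unknotting tunnel $\gamma$ is equivalent to a standard arc such that
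\begin{enumerate}
\item[(a)] no component of $\partial_1M-(w_1\cup\dots\cup w_h)$ is an annulus, and
\item[(b)] some $A_j$ is primitive in $W_2$ away from the others.
\end{enumerate}
If $\gamma$ meets $A$ in at most one point, then we may take $h\le1$.
\end{proposition}

We use five known facts.

\begin{enumerate}
\item[(F1)] Cutting a compression body or a handlebody along disjoint incompressible annuli with boundary in $\partial_+$ gives compression bodies and handlebodies (\cite[Lemma 2]{Sc}). If a union of handlebodies is cut along a non-empty family of such annuli, then one copy of one annulus is primitive away from all the other copies. The disk is cut off by an outermost arc in a meridian system which meets the annuli minimally.
\item[(F2)] Given disjoint incompressible annuli joining $\partial_-$ to $\partial_+$ in a compression body, we can write it as $\partial_-\times I$ with 1-handles attached, so that the annuli are vertical and miss the 1-handles. Indeed, a meridian system can be surgered off the annuli, and such annuli in a product are isotopic to vertical ones.
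\item[(F3)] Let $U\subset S^3$ be a solid torus and $F\subset\partial U$ an annulus which is incompressible in $U$. If the core of $F$ bounds a disk outside $U$, then $F$ is longitudinal, since $S^3$ contains no punctured lens space. This applies whenever $U\subset M_i$ and $F$ is an essential subannulus of $A$, using a disk in the other ball.
\item[(F4)] A strongly irreducible Heegaard surface of an irreducible 3-manifold can be isotoped to meet a given essential annulus only in curves which are essential in the annulus (\cite[Lemma 6]{Sc}).
\item[(F5)] If $D$ is a properly embedded disk in $M$, then $t(M)$ is the sum of the tunnel numbers of the components of $M|D$. This follows from Haken's lemma for disks (\cite[Lemma 1.1]{CG}).
\end{enumerate}

In (F5), each component of $M|D$ has connected boundary, because its complement in $S^3$ is connected.

\begin{lemma}\label{glue}
Let $Z=Z'\cup Z''$, where $Z'$ and $Z''$ are unions of handlebodies meeting in annuli which are incompressible in $Z$.
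\begin{enumerate}
\item[(a)] If $Z'\cap Z''$ is one annulus $F$, then $Z$ is a union of handlebodies if and only if $F$ is primitive in $Z'$ or in $Z''$.
\item[(b)] If $Z'\cap Z''$ is two annuli $F,F'$, and $F$ is primitive in $Z''$ away from $F'$, then $Z$ is a union of handlebodies if and only if $F'$ is primitive in $Z'$ or in $Z''$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D\subset Z''$ be a disk meeting $F$ in one spanning arc, and missing $F'$ in case (b). The frontier of $Y=N(F\cup D)$ in $Z''$ is a disk $D'$. It cuts $Z''$ into the solid torus $Y$, in which $F$ is longitudinal, and a union of handlebodies $Z_0$. As $Z'\cup_FY\cong Z'$, the manifold $Z|D'$ is $Z'\sqcup Z_0$ in case (a) and $Z'\cup_{F'}Z_0$ in case (b).

This proves one direction of (a), and the other is (F1). For (b), apply (a) to $Z'\cup_{F'}Z_0$, and note that $F'$ is primitive in $Z_0$ if and only if it is primitive in $Z''$. Indeed, a disk meeting $F'$ once can be surgered off $D'$ along outermost arcs, keeping at each step the half which meets $F'$.
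\end{proof}

Two disjoint annuli on a genus two handlebody form a {\em primitive pair} if the handlebody is a boundary connected sum of two solid tori with one annulus longitudinal in each. This is exactly the exterior of a rational tangle, with the annuli along the two strings.

\begin{lemma}\label{pair}
\begin{enumerate}
\item[(a)] Let $F,F'$ be disjoint essential subannuli of $A$ on the boundary of a genus two handlebody in $M_i$. If $F$ is primitive away from $F'$, then they form a primitive pair.
\item[(b)] Let $c,c'$ be disjoint meridians on the exterior $X$ of a knot. The knot has bridge number at most two if and only if, for some arc $\tau$ from $c$ to $c'$, the manifold $X-\Int N(c\cup\tau\cup c')$ is a handlebody meeting $\partial X$ in a primitive pair.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the notation of the previous proof, $Z_0$ is a solid torus, and $F'$ is longitudinal in it by (F3).

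(b) The handlebody $N(c\cup\tau\cup c')$ always meets $\partial X$ in a primitive pair. So the condition says that its frontier, capped off by four meridian disks, is a 2-bridge sphere. Conversely, the exterior of the upper tangle of a 2-bridge position is such a neighborhood.
\end{proof}

We now prove Proposition \ref{normal}. Put $C=N(\partial M\cup\gamma)$, let $W$ be the complementary handlebody, and let $\Sigma=C\cap W$. Note that $M$ is not a handlebody, by (F1).

\begin{claim}\label{strong}
$\Sigma$ is strongly irreducible.
\end{claim}

\begin{proof}
Suppose that $D\subset C$ and $D'\subset W$ are essential disks with disjoint boundaries. If $D$ is separating, it cuts a solid torus $U$ off $C$. If moreover $\partial D'$ is a non-separating curve in $U\cap\Sigma$, then $\partial D$ bounds a disk in $W$, which we take as $D'$ instead. So $\partial D'$ can be made to miss a meridian disk of $U$. Hence we may assume that $D$ is non-separating, and $C|D=\partial M\times I$.

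As $\partial M$ is incompressible, $\partial D'$ bounds a disk in $\partial M\times\{1\}$, which contains one or both copies of $D$. In the first case $M$ contains a non-separating sphere, which is impossible. In the second case $\partial D'$ bounds a disk which cuts a solid torus off $C$. This disk and $D'$ bound a ball containing that solid torus. Then $M$ is homeomorphic to a component of $W|D'$, which is also impossible.
\end{proof}

By (F4) we may assume that every curve of $A\cap\Sigma$ is essential in $A$, and that $|A\cap\Sigma|$ is minimal subject to this. The intersection is not empty, since an incompressible annulus in $C$ with boundary in $\partial M$ is boundary-parallel. Write $|A\cap\Sigma|=2h+2$. Then $A$ is divided into consecutive annuli
$$F_-,\ A_0,\ F_1,\ A_1,\ \dots,\ F_h,\ A_h,\ F_+.$$
The $A_j$ lie in $W$ and the others lie in $C$. The annuli $F_\pm$ join $\partial M$ to $\Sigma$. By (F3) and minimality:
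\begin{enumerate}
\item[$(*)$] No component of $C|A$ or $W|A$ is a solid torus bounded by one annulus in $A$ and one annulus in $\Sigma$.
\end{enumerate}

\begin{claim}\label{index}
After possibly interchanging $B_1$ and $B_2$, each component $Z$ of $C\cap M_1$ is either a product $(Z\cap\partial M)\times I$ or a solid torus disjoint from $\partial M$.
\end{claim}

\begin{proof}
Cut $C$ along $F_1,\dots,F_h$ and then along $F_\pm$. By (F1) and (F2), each component $Z$ of $C|A$ is either a handlebody disjoint from $\partial M$, or $(Z\cap\partial M)\times I$ with 1-handles attached. It is not a ball, since its boundary contains an incompressible annulus. Hence the {\em index} $\chi(Z\cap\partial M)-\chi(Z)$ is non-negative, and it vanishes only for the two types in the statement. The indices add up to $\chi(\partial M)-\chi(C)=1$. So only one component has non-zero index, and we may assume that it lies in $M_2$.
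\end{proof}

\begin{claim}\label{noannulus}
No component of $\Sigma\cap M_1$ is an annulus. Consequently $C\cap M_1=\partial_1M\times I$.
\end{claim}

\begin{proof}
Suppose that $G$ is an annular component, and let $A_G\subset A$ be the annulus with the same boundary. The torus $G\cup A_G$ bounds a region $X_G$ in $B_1$. Since $\partial M$ is connected, contains $\partial A$ and misses this torus, it misses $X_G$. Thus $X_G\subset M_1$. Choose $G$ so that $X_G$ is minimal under inclusion.

Any other component $G'$ of $\Sigma\cap M_1$ in $X_G$ would lie on a component of $C\cap M_1$ contained in $X_G$. That component is a solid torus by Claim \ref{index}. So $G'$ would be an annulus with $X_{G'}$ properly contained in $X_G$. Therefore $X_G$ is a component of $C|A$ or $W|A$. It is a handlebody with torus boundary, contrary to $(*)$.

A solid torus component of $C\cap M_1$ disjoint from $\partial M$ would meet $\Sigma$ in annuli. So only products remain.
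\end{proof}

\begin{claim}\label{std}
We have $h\le2$, and $\gamma$ is equivalent to a standard arc satisfying (a).
\end{claim}

\begin{proof}
In the product $\partial_1M\times I$ we have $F_j=\widehat F_j\times\{1\}$, for disjoint annuli $\widehat F_j\subset\partial_1M$. Let $w_j$ be the core of $\widehat F_j$, and put $R_j=w_j\times I$ and $c_j=w_j\times\{1\}$. The $R_j$ are disjoint Hopf annuli, and $C\cap M_1$ is a regular neighborhood of $\partial_1M\cup\bigcup R_j$ in $M_1$.

Apply (F2) in $C$ to the annuli $F_\pm$ and $\partial\widehat F_j\times I$, $1\le j\le h$. They cut $C$ into some products in $M_1$ and the manifold
$$C'=(C\cap M_2)\cup\bigcup_j(\widehat F_j\times I).$$
The products have index zero, so the single 1-handle of $C$ lies in $C'$. Each $\widehat F_j\times I$ is just a collar attached to $C\cap M_2$ along $F_j$. It follows that $C\cap M_2$ is obtained from $(\partial_2M\cup F_1\cup\dots\cup F_h)\times I$ by attaching one 1-handle.

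By $(*)$, each $F_j\times I$ carries a foot of this 1-handle. Hence $h\le2$, and the core of the 1-handle extends vertically to a compatible arc $\tau$. Now $C$ is a regular neighborhood of $\partial M\cup\tau\cup\bigcup R_j$, so $\gamma$ is equivalent to the associated standard arc. Property (a) is Claim \ref{noannulus}.
\end{proof}

We can now identify $W\cap M_i$ with $W_i$.

\begin{claim}
Property (b) holds.
\end{claim}

\begin{proof}
By (F1), some $A_j$ is primitive away from the others in $W_1$ or in $W_2$. Suppose that the disk $D$ lies in $W_1$, and let $D'$ be the frontier of $N(A_j\cup D)$ in $W_1$. Extend $D'$ vertically through $\partial_1M\times I$ to a disk properly embedded in $M$. Its boundary bounds a disk in $\partial M$. This disk misses $\partial A$ and the curves $w_l$, since they are essential in $M$.

So $\partial D'$ bounds a disk in $\Sigma\cap M_1$. On its other side, $\partial D'$ and $\partial A_j$ bound a pair of pants in $\Sigma\cap M_1$. Together these form an annular component, contrary to Claim \ref{noannulus}.
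\end{proof}

\begin{claim}
If the original tunnel $\gamma$ meets $A$ in at most one point, then $h\le1$.
\end{claim}

\begin{proof}
We need a position in which $A\cap\Sigma$ consists of at most four curves, all essential in $A$. This is clear if $\gamma$ misses $A$. Otherwise, in the original position, $P=A\cap W$ is a pair of pants bounded by two cores of $A$ and a meridian $\alpha$ of $\gamma$. It is incompressible, since $A$ is incompressible and $\alpha$ bounds no disk in $W$ by Claim \ref{strong}. So it has a boundary-compressing disk $D$ in $W$.

If the arc $D\cap P$ has one or both ends on $\alpha$, then an isotopy across $D$ leaves two or four curves, all essential. If not, we can isotope $D$ off $N(\gamma)$ and extend it to a disk $\widehat D$ which misses $\gamma$ and has boundary in $A\cup\partial M$. As $A$ is boundary-incompressible, $\widehat D\cap A$ cuts a disk $\Delta$ off $A$. It contains the point $\gamma\cap A$, because $D\cap P$ is essential in $P$. Since $M$ is irreducible and $\partial M$ is incompressible, $(A-\Delta)\cup\widehat D$ is isotopic to $A$. This annulus misses $\gamma$.
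\end{proof}

Proposition \ref{normal} is now proved.

\section{Conclusion}

We deduce the results of Section 2. Theorem \ref{main} is proved in the setting of Section 3, where $A$ is only assumed to be incompressible.

\begin{proof}[Proof of Theorem \ref{main}]
{\em Sufficiency.} In cases (0) and (1), Lemma \ref{glue} shows that $W_1\cup W_2$ is a handlebody, so the standard arc is an unknotting tunnel.

In case (2), choose an arc $\tau\subset X$ from $c_1$ to $c_2$ by Lemma \ref{pair}(b). Then $A_1,A'$ is a primitive pair in $X'=X-\Int N(c_1\cup\tau\cup c_2)$. By Lemma \ref{glue}(b), $Z=W_1\cup_{A_0\cup A_2}H$ is a union of handlebodies. By the same lemma, $W_1\cup W_2=Z\cup_{A_1\cup A'}X'$ is a handlebody.

{\em Necessity.} Suppose that $t(M)\le1$. We distinguish three cases.

{\em Case A: $A$ is boundary-compressible.} Then $A$ is primitive in some $M_i$, with a disk $D$. The frontier $D'$ of $N(A\cup D)$ in $M_i$ cuts $M_i$ into a solid torus and a manifold $M_i'$. It cuts $M$ into $M_i'$ and a copy of $M_{3-i}$. By (F5), $t(M_i)=t(M_i')$ and $t(M)=t(M_1)+t(M_2)$.

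We may therefore assume that $M_1$ is a handlebody and $t(M_2)\le1$. If $i=1$, let $\tau$ be an unknotting tunnel of $M_2$ with ends off $A$. If $i=2$, let $\tau$ be an unknotting tunnel of $M_2'$ with ends off $D'$. In both cases (0) holds.

{\em Case B: $A$ is boundary-incompressible and $\partial M$ is incompressible.} Apply Proposition \ref{normal}. By (F1), $W_1$ is a union of handlebodies and $W_2$ is a handlebody. If $h=0$, then property (b) gives (0). If $h=1$, then property (b) and Lemma \ref{glue}(b) give (1).

Let $h=2$. Put $Y=N(c_1\cup\tau\cup c_2)\subset M_2$, and let $Q$ be its frontier, a four-punctured sphere. The complement of the annuli $A_j$ in $\partial W_2$ is the disjoint union of $Q$ and $\partial_2M$. Each of $A_0,A_2$ joins $Q$ to $\partial_2M$, so it cannot be primitive away from the other annuli. Thus (b) holds for $A_1$, with a disk $D$.

Let $Y'=N(A_1\cup D)\subset W_2$, let $D'$ be its frontier, and put $X=Y\cup Y'$. Since $Y'\cap Q$ is a pair of pants, the frontier $A'=(Q-\Int Y')\cup D'$ of $X$ in $M_2$ is an annulus. Its boundary is isotopic in $A$ to $c_1\cup c_2$. The closure $H$ of $M_2-X$ is a component of $W_2|D'$, and so is a handlebody. The closure of $B_2-X$ is bounded by $A'$ and two disks in $S$, so it is a ball, attached to $B_1$ as a 1-handle. Hence $X$ is the exterior of a knot with meridian $c_1$.

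Enlarge $X$ by pushing $A'$ slightly into $H$. The closure of $X-Y$ is then the boundary connected sum of $Y'$ and $A'\times I$ along $D'$, in which $A_1,A'$ is a primitive pair. By Lemma \ref{pair}(b), the knot has bridge number at most two.

Finally, cut $W$ along $A_1\cup A'$. By (F1), $W_1\cup_{A_0\cup A_2}H$ is a union of handlebodies. The annuli $A_0,A_2$ are parallel in $\partial H$, so neither is primitive in $H$ away from the other. By (F1) again, one of them, say $A_0$, is primitive in $W_1$ away from the other. Lemma \ref{glue}(b) now gives (2).

{\em Case C: $A$ is boundary-incompressible and $\partial M$ is compressible.} We use induction on the genus of $\partial M$. Choose a compressing disk $D$ which meets $A$ minimally. Circles and inessential arcs of $A$ could be removed by surgery on $D$, and an outermost essential arc would boundary-compress $A$. So $D$ misses $A$.

Let $M'$ be the component of $M|D$ containing $A$. The annulus $A$ is boundary-incompressible in $M'$, so $M'$ is not a handlebody. By (F5), $t(M')=1$ and the other component, if any, is a handlebody. Thus $M$ is obtained from $M'$ by attaching 1-handles disjoint from $S$. By induction and Case B, the conclusion holds for $M'$. The Hopf annuli, the arc and the disks involved can be isotoped off the feet of the 1-handles. Then $W_1$, $W_2$ and $H$ only acquire 1-handles, so the conclusion holds for $M$.

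{\em The summands.} In every case $M_2-\Int N(\tau)\cong W_2$ is a handlebody, so $t(M_2)\le1$. In case (0), $M_1$ is a handlebody. In case (1), the exterior in $M_1$ of a spanning arc of $R_1$ is $W_1$ with a 1-handle attached, so $t(M_1)\le1$. In case (2), replace $M_2$ by the exterior of an unknotted arc in $B_2$. Condition (2) still holds, with $X$ and $H$ solid tori, and the new manifold is homeomorphic to $M_1$. So $t(M_1)\le1$ by sufficiency.
\end{proof}

\begin{proof}[Proof of Corollary \ref{knot}]
As $M_2=E(K)$ is not a handlebody, $t(V)\ne0$ by (F1). The two balls cannot be interchanged in Theorem \ref{main}. Indeed, Hopf annuli in $E(K)$ would cut it into pieces with torus boundary, each containing one $A_j$. If all of them were solid tori, then $E(K)$ would be a solid torus by (F3).

In case (0), we use the known fact that $K$ is a $(1,1)$-knot if and only if it has an unknotting tunnel with $A$ primitive in $W_2$ (cf.\ \cite{M2}). The $(1,1)$-torus is the boundary of the solid torus obtained by attaching a 2-handle to $W_2$ along $A$.

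In case (1), $W_2$ has genus two, so $A_0,A_1$ is a primitive pair by Lemma \ref{pair}(a). By Lemma \ref{pair}(b), applied to $c_1$ and a core of $\partial_2M$, such an arc $\tau$ exists exactly when $K$ is a 2-bridge knot.

In case (2), $H$ is a solid torus, and $A_2$ is longitudinal in it by (F3). So $A_2$ is automatically primitive in $H$, and $X$ is the exterior of $K$. Conversely, if $K$ is a 2-bridge knot, take $A'$ parallel to $A_0\cup\partial_2M\cup A_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
Take $B_2$ to meet $e$ in a subarc containing the punctures of the Hopf disks. These disks then give Hopf annuli, and sufficiency follows from Corollary \ref{knot}.

For necessity, note that $A$ is boundary-incompressible, since it is not boundary-parallel and $\partial M$ is incompressible. So we are in Case B. Thus Corollary \ref{knot} holds with Hopf annuli which satisfy Proposition \ref{normal}(a), and $A$ is not primitive in $M_1$. For $h=0$ this gives (0).

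Let $h\ge1$. The manifold $V\cap B_1$ is one solid torus or two, according as $\Gamma$ is a theta-curve or a handcuff graph. Each $w_j$ lies on one of them, say $T$, and bounds a disk outside $T$, namely the union of $R_j$ and a disk in $B_2$. Let $\mu$ be the core of $A$. Then $w_j$ is homotopic to $\mu$ in $M$, and in the theta-curve case $[\mu]\ne0$ in $H_1(M;\mathbb Z/2)$.

Suppose that $w_j$ bounds a disk in $\partial T$. This disk contains zero, one or both of the disks of $S\cap V$. Zero contradicts the incompressibility of $A$, and one contradicts property (a). If it contains both, then $\Gamma$ is a theta-curve and $w_j$ separates $\partial M$, so that $[\mu]=0$, again a contradiction. Therefore $w_j$ is a longitude of $T$.

Suppose that $h=2$ and that $w_1,w_2$ lie on the same $T$. They cut $\partial T$ into two annuli, and by (a) each contains a disk of $S\cap V$. Then $\Gamma$ is a theta-curve, and $w_1$, $w_2$ and a component of $\partial A$ bound a pair of pants in $\partial M$. This gives $3[\mu]=0$, which is impossible.

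So the curves $w_j$ are longitudes of distinct solid tori. We can choose $\Gamma$ so that the $R_j$ extend to disjoint Hopf disks $d_j$, and then $W_1$ is the exterior of $\Gamma\cup\bigcup d_j$. For $h=1$ this gives (1). For $h=2$, $\Gamma$ is a handcuff graph and $W_1$ is the exterior of the tangle in (2), with $A_0,A_2$ along its strings. The tangle is rational by Lemma \ref{pair}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{new}]
The loops of $\phi_L$ bound small Hopf disks $d_1,d_2$, and shrinking them to points gives the theta-curve $L\cup e_1$. So $W_1$ is the exterior of $L\cup e_1$, which is the exterior of the lower tangle of $L$. The annulus $A_j$ is a meridional annulus of $e_j$. The annuli $A_0,A_2$ form a primitive pair, and $W_1\cap\partial M$ is two pairs of pants.

Attaching a 2-handle to $W_1$ along $A_1$ gives $E(L)$, whose fundamental group is not a free product of cyclic groups. Hence:
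\begin{enumerate}
\item[$(**)$] Every essential disk of $W_1$ meets the core of $A_1$ at least twice.
\end{enumerate}
For the same reason, the core of $A_1$ is neither trivial nor primitive in $\pi_1(W_1)$. So no two of the three cores are freely homotopic in $W_1$, with any orientations.

Put $X=M_2\cup N(R_1\cup R_2)\cong E(K)$. We regard $M$ as $W_1\cup X$, glued along $\mathcal A=A_0\cup A_1\cup A_2$. The surface $X\cap\partial M$ consists of three annuli $G_0,G_1,G_2$. The core of $G_0$ is a meridian of $e$. For $j=1,2$, the annulus $G_j$ has core $w_j$ and lies between $A_{j-1}$ and $A_j$.

The annuli $\mathcal A$ are incompressible. By $(**)$, and because $K$ is non-trivial, neither $W_1$ nor $X$ has an essential disk meeting $\mathcal A$ in at most one spanning arc. An outermost arc argument then shows that $\mathcal A$ is boundary-incompressible and $\partial M$ is incompressible. The sphere $S$ around $K$ is a 2-decomposing sphere, and $t(V)=1$ by Corollary \ref{two}(2).

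Next we show that any family $\mathcal B$ of disjoint essential annuli in $M$ can be isotoped into $X$. Put $\partial\mathcal B$ in minimal position with $\partial\mathcal A$, and remove inessential arcs and circles from $\mathcal A\cap\mathcal B$. If arcs remain, then $\mathcal B\cap X$ contains a rectangle whose boundary crosses each $A_j$ and $G_j$ only in spanning arcs. This is a compressing disk for $\partial X$, which is impossible.

So each component $F$ of $\mathcal B\cap W_1$ is an incompressible annulus whose boundary misses $\partial\mathcal A$. Each curve of $\partial F$ is parallel in $\partial W_1$ to the core of some $A_j$. The two curves are homotopic in $W_1$, so they are parallel to the same core and cobound an annulus in $\partial W_1$. By (F1) and (F3), $F$ is parallel to that annulus. Thus $\mathcal B\cap W_1$ can be isotoped into a collar of $\mathcal A$, and then into $X$.

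Now suppose that a 2-decomposing sphere $S^*$ satisfies (0) or (1) of Corollary \ref{two}. Let $X^*\subset M$ be the knot exterior cut off by $S^*$, together with a neighborhood of the Hopf annulus in case (1). The closure of $M-X^*$ is a handlebody. The surface $X^*\cap\partial M$ is one or two annuli, one of which has a core bounding a disk in $V$. The frontier of $X^*$ consists of essential annuli; in case (1) each joins a meridian of $V$ to a longitude, and so is not boundary-parallel.

Isotope this frontier into $X$. Then $X^*\subset X$, because the pairs of pants $W_1\cap\partial M$ cannot lie in $X^*\cap\partial M$. Neither $w_1$ nor $w_2$ bounds a disk in $V$, so one annulus of $X^*\cap\partial M$ lies in $G_0$. Hence $X^*$ misses $G_j$ for $j=1$ or $j=2$.

Let $U$ be a thin regular neighborhood of $A_{j-1}\cup G_j\cup A_j$ in $X$. An incompressible annulus cuts $W_1\cup U$ off the closure of $M-X^*$, so $W_1\cup U$ is a handlebody by (F1). The annuli $A_{j-1}$ and $A_j$ are parallel in $\partial U$. So by (F1), one of them is primitive in $W_1$ away from the other. Since one of the two is $A_1$, this contradicts $(**)$.

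If an unknotting tunnel met a 2-decomposing sphere at most once, then Proposition \ref{normal} would give $h\le1$. The proof of Corollary \ref{two} would then give (0) or (1), which we have just excluded.

Finally, the annulus of any 2-decomposing sphere can be isotoped to a meridional annulus in $X$. The knot that it cuts off is therefore a non-trivial summand of the prime knot $K$, and so equals $K$. Thus $V$ determines $K$.
\end{proof}

\end{document}
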